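\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathsf D}
\newcommand{\cat}{\mathsf c}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title{The catenary degree of Krull monoids and products of two atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, catenary degree, set of distances, Davenport constant}

\subjclass[2020]{11B30, 11R27, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite, has at least three elements, and has prime divisors in all classes. Geroldinger, Grynkiewicz and Schmid proved that the catenary degree $\cat(H)$ equals an invariant $\daleth(H)$, defined by products of two atoms, if the Davenport constant of $G$ is small enough. Their hypothesis is now known to fail for many groups $C_n^r$. We prove that $\daleth(H) \le \cat(H) < \daleth(H) + 6 \log\log |G| + 5$ for every $G$, and that $\cat(H) \le \daleth(H)+8$ for every $G = C_n^r$. We also obtain exact equalities beyond their range. In particular, $\cat(H) = \daleth(H)$ holds for $G = C_n^r$ and all ranks $r$, unless $n$ belongs to a set which has only $x^{o(1)}$ elements up to $x$.
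\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and suppose that there are prime divisors in all classes. Rings of algebraic integers are the classical examples. Any two factorizations of an element of $H$ can be joined by a chain of factorizations in which each step exchanges at most $N$ atoms for at most $N$ others, and the least $N$ which works for all elements is the catenary degree $\cat(H)$. It bounds the set of distances $\Delta(H)$, which consists of the gaps in the sets of lengths. We refer to \cite{GHK} for background.

Geroldinger, Grynkiewicz and Schmid \cite{GGS} compared these invariants with a simpler one. For each product of two atoms take its least factorization length greater than two, if there is one, and let $\daleth(H)$ be the largest number so obtained. Then $\daleth(H) \le 2 + \max \Delta(H) \le \cat(H)$. In terms of the Davenport constant $\D(G)$, their main theorem is the inequality
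\begin{equation} \label{old}
\cat(H) \le \max \big\{ \daleth(H), \, \lfloor \tfrac12 \D(G) + 1 \rfloor \big\} \,.
\end{equation}
If $n_1 \mid \ldots \mid n_r$ are the invariant factors of $G$, then $\daleth(H)$ is at least $\mathsf m(G) = \max\{n_r, 1 + \sum_{i} \lfloor n_i/2 \rfloor\}$. Thus the three invariants coincide whenever
\begin{equation} \label{cond}
\lfloor \tfrac12 \D(G) + 1 \rfloor \le \mathsf m(G) \,.
\end{equation}
This characterization underlies later work on the catenary degree (see, for example, \cite{GZ15, GLY}), and we are not aware of any weakening of \eqref{cond} in the literature. The condition holds if $\D(G)$ equals its classical lower bound, as it does for $p$-groups and for groups of rank at most two. For $C_n^r$ with $n$ odd and $r \ge 2$, it allows no excess over that bound at all. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} recently showed that $C_n^r$ has no excess if $n$ is large in terms of $r$, but that it does have one if $n$ is not a prime power and $r$ is large in terms of $n$.

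The present paper strengthens \eqref{old} in two ways. First, if $\cat(H) \ne \daleth(H)$, then
\[
\big( \cat(H) - \daleth(H) + 2 \big) \big( \cat(H) - 1 \big) \le \tfrac32 \big( \D(G) - 1 \big)
\]
(Theorem \ref{4.1}). Replacing the first factor by $3$ gives back \eqref{old}. The full inequality also carries information when \eqref{cond} fails, and it leads to the bound
\[
\cat(H) < \daleth(H) + 6 \log \log |G| + 5 \,,
\]
valid for every $G$ (Theorem \ref{5.2}). A companion inequality shows that, for $2 + \max \Delta(H)$ in place of $\cat(H)$, the coefficient $\frac12$ in \eqref{old} can be lowered to $\frac38$.

Second, we go below $\frac12$ for the catenary degree itself. Theorem \ref{4.3} gives
\[
\cat(H) \le \max \big\{ \daleth(H), \ 0.499 \, \D(G), \ 1000 \log |G| \big\} \,.
\]
The constants are not optimized. What matters is that an approximate value of $\D(G)$ now suffices for the exact equality $\cat(H) = \daleth(H)$. We deduce this equality for $C_n^r$, for almost all $n$ and all $r$, including infinitely many groups for which \eqref{cond} is false (Corollary \ref{5.4} and Remark \ref{5.5}). We do not settle whether $\cat(H) = \daleth(H)$ holds for every $G$.

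\section{Preliminaries} \label{2}

We follow the notation of \cite{GHK, GGS}. For integers $a, b$, we write $[a,b]$ for the set of integers $x$ with $a \le x \le b$, and $\log$ is the natural logarithm. Throughout, $G$ is a finite abelian group, written additively. If its invariant factors are $n_1 \mid \ldots \mid n_r$, then $\mathsf d^*(G) = \sum_{i} (n_i - 1)$, and $\mathsf m(G)$ is as in the Introduction. Note that $\mathsf m(G) > \frac12 \mathsf d^*(G)$.

\medskip
\noindent
{\bf Factorizations.} Let $H$ be an atomic commutative cancellative monoid and $a \in H$. The set of lengths of the factorizations of $a$ is denoted by $\mathsf L(a)$. The differences of consecutive elements of $\mathsf L(a)$ form the set $\Delta(\mathsf L(a))$, and $\Delta(H)$ is the union of all these sets. The distance of two factorizations is the larger of the two lengths that remain after their common atoms are cancelled. An $N$-chain is a finite sequence of factorizations of $a$ in which neighbours have distance at most $N$. The least $N$ such that any two factorizations of $a$ are joined by an $N$-chain is $\cat(a)$. With $\min \emptyset = 0$, we put
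\[
\cat(H) = \sup_{a \in H} \cat(a) \quad \text{and} \quad \daleth(H) = \sup \big\{ \min \big( \mathsf L(uv) \setminus \{2\} \big) \mid u, v \text{ are atoms of } H \big\} \,.
\]

\medskip
\noindent
{\bf Zero-sum sequences and Krull monoids.} A sequence over $G_0 \subset G$ is an element $S = g_1 \cdot \ldots \cdot g_m$ of the free abelian monoid with basis $G_0$, and $|S| = m$ is its length. The sequences with sum zero form the monoid $\mathcal B(G_0)$, whose invariants are written $\cat(G_0)$, $\daleth(G_0)$ and $\Delta(G_0)$. The Davenport constant $\D(G)$ is the least $m$ such that every sequence of length $m$ over $G$ has a nonempty zero-sum subsequence. We have $\cat(G_0) \le \D(G)$ and $1 + \mathsf d^*(G) \le \D(G) \le |G|$, and $\D(G) = 1 + \mathsf d^*(G)$ for $p$-groups (see \cite[Section 3.4 and Chapter 5]{GHK}).

All that we need about Krull monoids is contained in the following lemma (\cite[Lemmas 3.2, 3.5, 3.6 and Proposition 4.1]{GGS}).

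\begin{lemma} \label{2.1}
Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and let $G_P$ be the set of classes containing prime divisors.
\begin{enumerate}
\item $\Delta(H) = \Delta(G_P)$, \ $\daleth(H) = \daleth(G_P)$ \ and \ $\cat(G_P) \le \cat(H) \le \max\{\cat(G_P), 2\}$.

\item $3 \le \mathsf m(G) \le \daleth(G) \le 2 + \max \Delta(G) \le \cat(G)$.
\end{enumerate}
\end{lemma}

\section{Separating families} \label{3}

We first express the obstruction to a chain of factorizations in terms of sets. This develops Assertion A in the proof of \cite[Theorem 4.2]{GGS}, and it is related to the description of the catenary degree by minimal relations in \cite{CGLPR}.

\begin{definition} \label{3.1}
Let $A = g_1 \cdot \ldots \cdot g_m \in \mathcal B(G)$ and $\Omega = [1,m]$. For $X \subset \Omega$, put $A_X = \prod_{x \in X} g_x$, \ $\sigma(X) = \sum_{x \in X} g_x$ \ and \ $X^c = \Omega \setminus X$.
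\begin{enumerate}
\item A {\it block} is a nonempty set $X \subset \Omega$ with $\sigma(X) = 0$. It is {\it proper} if $X \ne \Omega$. A {\it decomposition} is a partition of $\Omega$ into minimal blocks.

\item A family $\Cc$ of proper blocks is {\it separating} if it contains some but not all proper blocks, and every block which is disjoint from some member of $\Cc$ belongs to $\Cc$.
\end{enumerate}
\end{definition}

Each decomposition gives a factorization of $A$, and all factorizations arise in this way. Let $\Cc$ be separating. The proper blocks not in $\Cc$ form a separating family as well, and both families are closed under passing to complements and to sub-blocks. Hence a partition of $\Omega$ into at least two blocks has either all or none of its parts in $\Cc$. We say accordingly that it lies {\it inside} or {\it outside} $\Cc$, and this is preserved under refinement. We shall often use that
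\begin{equation} \label{meet}
\text{every member of $\Cc$ meets every block which is not in $\Cc$.}
\end{equation}
We denote by
\begin{itemize}
\item $t(\Cc)$ the least number of parts of a decomposition inside $\Cc$,
\item $s(\Cc)$ the greatest number of parts of a decomposition outside $\Cc$, and
\item $\ell(\Cc)$ the least cardinality of a member of $\Cc$.
\end{itemize}
By \eqref{meet}, we have $\ell(\Cc) \ge s(\Cc) \ge 2$.

\begin{lemma} \label{3.2}
Let $G_0 \subset G$.
\begin{enumerate}
\item If $\cat(G_0) \ge 3$, then some $A \in \mathcal B(G_0)$ has a separating family $\Cc$ with $t(\Cc) \ge \cat(G_0)$.

\item If $\Delta(G_0) \ne \emptyset$, then some $A \in \mathcal B(G_0)$ has a separating family $\Cc$ with $t(\Cc) - s(\Cc) = \max \Delta(G_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $c = \cat(G_0)$, and take $A \in \mathcal B(G_0)$ of minimal length with $\cat(A) = c$. Call two factorizations of $A$ equivalent if they are joined by a $(c-1)$-chain. There are at least two classes, and all factorizations of length less than $c$ are equivalent. So some class $\mathcal Z$ contains only factorizations of length at least $c$.

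Let $X$ be a proper block. By minimality, $\cat(A_X)$ and $\cat(A_{X^c})$ are less than $c$. Thus all decompositions refining $\{X, X^c\}$ give equivalent factorizations. Let $\Cc$ consist of those $X$ for which these factorizations lie in $\mathcal Z$. If $X$ and $Y$ are disjoint blocks, then some decomposition refines both $\{X, X^c\}$ and $\{Y, Y^c\}$. It follows that $\Cc$ is separating and that the decompositions inside $\Cc$ give precisely the factorizations in $\mathcal Z$.

\smallskip
2. Put $d = \max \Delta(G_0)$, take $A \in \mathcal B(G_0)$ of minimal length with $d \in \Delta(\mathsf L(A))$, and let $s$ and $s+d$ be consecutive in $\mathsf L(A)$. For a proper block $X$, all distances of $\mathsf L(A_X)$ and $\mathsf L(A_{X^c})$ are less than $d$. The same is then true of their sumset, which is contained in $\mathsf L(A)$. So the elements of the sumset are either all at most $s$ or all at least $s+d$. Let $\Cc$ consist of the blocks $X$ of the second kind. As above, $\Cc$ is separating, and we have $s(\Cc) = s$ and $t(\Cc) = s+d$.
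\end{proof}

In the third part of the next lemma we replace subsequences by their sums. This device was used in \cite{GY, GZ19} to prove that sets of distances and of catenary degrees are intervals.

\begin{lemma} \label{3.3}
Let $G_0 \subset G$, and let $\Cc$ be a separating family for $A \in \mathcal B(G_0)$. Put $t = t(\Cc)$ and $\ell = \ell(\Cc)$, and suppose that $t \ge 3$.
\begin{enumerate}
\item If $s(\Cc) = 2$, then $t \le \daleth(G_0)$.

\item If $s(\Cc) \ge 3$, then $\ell (t-1) \le |A| - \ell \le \frac32 (\D(G) - 1)$.

\item In either case, $t - \ell + 2 \le \daleth(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U \in \Cc$ with $|U| = \ell$. It is a minimal block.

\smallskip
1. Here $2 \in \mathsf L(A)$ and $\min (\mathsf L(A) \setminus \{2\}) = t$.

\smallskip
2. A decomposition inside $\Cc$ shows that $|A| \ge \ell t$. Let $\{V_1, V_2, V_3\}$ be a partition of $\Omega$ into blocks which lies outside $\Cc$. A block disjoint from $U \cup V_i$ would belong to $\Cc$ and miss $V_i$, contrary to \eqref{meet}. Thus $|\Omega \setminus (U \cup V_i)| \le \D(G) - 1$, and summing over $i$ gives $2(|A| - \ell) \le 3(\D(G) - 1)$.

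\smallskip
3. Let $V \notin \Cc$ be a proper block. By \eqref{meet}, the sets $U' = U \cap V$ and $U'' = U \cap V^c$ are nonempty. Consider
\[
A' = \sigma(U') \cdot \sigma(U'') \cdot A_{U^c} \in \mathcal B(G) \,.
\]
Call a block of $A$ admissible if its intersection with $U$ is one of $\emptyset, U', U'', U$. The factorizations of $A'$ are given by the partitions $\mathcal P$ of $\Omega$ into blocks which are minimal among the admissible ones. Since $U$ is admissible, every such $\mathcal P$ has at least two parts, and those of its parts which miss $U$ are minimal blocks. There are three possibilities.

If $\mathcal P$ lies outside $\Cc$, then each part meets $U$, whence $|\mathcal P| = 2$. This occurs for a refinement of $\{V, V^c\}$.

If $\mathcal P$ lies inside $\Cc$ and one part contains $U$, then this part equals $U$. So $\mathcal P$ is a decomposition, and $|\mathcal P| \ge t \ge 3$. This occurs for a refinement of $\{U, U^c\}$.

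Otherwise $\mathcal P$ lies inside $\Cc$ and exactly two parts meet $U$. By their minimality, neither of them contains a block which misses $U$. Splitting them into minimal blocks therefore produces at most $\ell$ blocks in total, and we obtain $|\mathcal P| - 2 + \ell \ge t$.

Thus $A'$ is a product of two atoms, $\mathsf L(A') \setminus \{2\}$ is nonempty, and all its elements are at least $t - \ell + 2$.
\end{proof}

\section{Two structural results for the catenary degree} \label{4}

The first result follows quickly from the preceding lemmas.

\begin{theorem} \label{4.1}
Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and with prime divisors in all classes. Put $\delta = 2 + \max \Delta(H)$.
\begin{enumerate}
\item Either $\cat(H) = \daleth(H)$ or \ $\big( \cat(H) - \daleth(H) + 2 \big) \big( \cat(H) - 1 \big) \le \frac32 (\D(G) - 1)$.

\item Either $\delta = \daleth(H)$ or \ $\big( \delta - \daleth(H) + 3 \big) \, \delta \le \frac32 (\D(G) - 1)$. In particular,
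\[
2 + \max \Delta(H) \le \max \big\{ \daleth(H), \, \tfrac38 (\D(G) - 1) \big\} \,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{2.1} we may take $H = \mathcal B(G)$. If a separating family $\Cc$ satisfies $t = t(\Cc) > \daleth(G)$, then Lemma \ref{3.3} yields $s(\Cc) \ge 3$ and
\begin{equation} \label{key}
\big( t - \daleth(G) + 2 \big)(t-1) \le \ell(\Cc) (t-1) \le \tfrac32 (\D(G) - 1) \,.
\end{equation}
If $\cat(G) > \daleth(G)$, we apply this to the family of Lemma \ref{3.2}.1, for which $t \ge \cat(G)$. If $\delta > \daleth(G)$, we apply it to the family of Lemma \ref{3.2}.2, for which $t = \delta + s(\Cc) - 2 \ge \delta$. Since then $s(\Cc) \ge 3$, we even have $t \ge \delta + 1$, and \eqref{key} gives the second assertion.
\end{proof}

For the second result we study the case where $s(\Cc) \ge 3$ and $t(\Cc)$ is close to $\frac12 \D(G)$. Then almost all parts of a shortest decomposition have three elements. We apply the Davenport constant again, to a sequence in which some signs have been changed, and find many further blocks with three elements. These can be combined into a minimal block with six elements, which shortens the decomposition.

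\begin{proposition} \label{4.2}
Let $|G| \ge 3$, and let $\Cc$ be a separating family for $A \in \mathcal B(G)$ with $s(\Cc) \ge 3$. Then
\[
t(\Cc) \le \max \big\{ \exp(G), \ 0.499 \, \D(G), \ 1000 \log |G| \big\} \,.
\]
\end{proposition}

\begin{proof}
Assume that $t = t(\Cc)$ exceeds all three numbers. In particular, $\D(G) < 2.0041 \, t$. Since $\ell(\Cc) \ge 3$, Lemma \ref{3.3}.2 gives $t \le \D(G) \le |G|$. So $t > 1000 \log t$, whence $t > 9000$. The same lemma now shows that $\ell(\Cc) = 3$ and that the integer $u = |A| - 3t + 1$ satisfies
\begin{equation} \label{u}
1 \le u \le \tfrac32 \big( \D(G) - 2t \big) + \tfrac52 < \tfrac{1}{150} \, t \,.
\end{equation}

Fix a partition $\{V_1, V_2, V_3\}$ of $\Omega$ into blocks which lies outside $\Cc$. We say that $x \in V_i$ has {\it colour} $i$ and {\it value} $g_x$. By \eqref{meet}, all three colours occur in every member of $\Cc$. Fix also a decomposition inside $\Cc$ with $t$ parts. At most $u-1$ of them have more than three elements. Choose $k = t-u$ parts with three elements, call them {\it rows}, and let $\Omega_0$ be their union. Put $\Omega_i = \Omega_0 \cap V_i$ for $i \in [1,3]$. Then $|\Omega_i| = k > 0.99 \, t$, and $R = \Omega_0^c$ is a member of $\Cc$ with $|R| = 4u-1$. Thus all blocks contained in $\Omega_0$ belong to $\Cc$. By a {\it triple} we mean a block contained in $\Omega_0$ with exactly one element of each colour. We prove four assertions.

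\begin{enumerate}
\item[{\bf A1.}] Every block contained in $\Omega_0$ is a disjoint union of triples. For every decomposition inside $\Cc$ and every colour $i$, fewer than $3u$ elements of $\Omega_i$ lie in parts which are not triples.

\smallskip
\item[{\bf A2.}] For every colour $i$, each value occurs fewer than $t/2$ times on $\Omega_i$.

\smallskip
\item[{\bf A3.}] For every colour $i$, there is a set $Q \subset \Omega_0$ with $|Q| < 0.132 \, t$ such that each element of $\Omega_i \setminus Q$ lies in a triple whose other two elements belong to $Q$.

\smallskip
\item[{\bf A4.}] Let $i \ne j$ be colours and $J \subset \Omega_j$ with $|J| \ge 0.21 \, t$. Call $x \in \Omega_i$ {\it exceptional for} $J$ if there is a set $F_x \subset \Omega_0 \setminus \Omega_i$ with $|F_x| \le 2$ such that every triple which contains $x$ and meets $J$ also meets $F_x$. Then fewer than $3u$ elements of $\Omega_i$ are exceptional for $J$.
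\end{enumerate}

\smallskip
{\it Proof of} {\bf A1}. A minimal block $X \subset \Omega_0$ belongs to a partition of $\Omega_0$ into minimal blocks. This partition has at least $k$ parts, for otherwise we could substitute it for the rows and contradict the minimality of $t$. Each part has at least three elements and $|\Omega_0| = 3k$, so $X$ is a triple. Next, a decomposition inside $\Cc$ has at least $t - |R| = k - 3u + 1$ parts which miss $R$, and these are triples. \qed

\smallskip
{\it Proof of} {\bf A2}. Let $g \in G$, $n = \ord(g)$ and $m = \lfloor n/2 \rfloor + 1$. As $n < t$, it suffices to exclude a set $M \subset \Omega_i$ of $m$ elements with value $g$. Given such a set, choose $M' \subset M$ with $|M'| = n - m < m$. Let $W$ consist of $V_i \setminus M$ and, for each $x \in M'$, of the other two elements of the row of $x$. Then $\sigma(W) = -mg - (n-m)g = 0$, and $W \ne \emptyset$ because $V_i$ meets $R$. Moreover, $W$ misses the row of any element of $M \setminus M'$, so $W \in \Cc$. Now $W$ has only $n-m$ elements of each colour other than $i$, and $W^c$ has only $m$ elements of colour $i$. A decomposition refining $\{W, W^c\}$ therefore lies inside $\Cc$ and has at most $n < t$ parts, a contradiction. \qed

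\smallskip
{\it Proof of} {\bf A3}. Let $U_1, \ldots, U_k$ be the rows, let $x_\nu$ be the element of colour $i$ in $U_\nu$, and put $\gamma = \log_2 |G|$. For $I \subset [1,k]$, call $\nu \in I$ {\it bad for} $I$ if $x_\nu$ lies in no triple whose other two elements belong to $\bigcup_{\mu \in I \setminus \{\nu\}} U_\mu$.

At most $\gamma$ indices are bad for $I$. Indeed, otherwise the pigeonhole principle gives disjoint sets $I_1 \ne \emptyset$ and $I_2$ of bad indices with $\sum_{\nu \in I_1} g_{x_\nu} = \sum_{\nu \in I_2} g_{x_\nu}$. Then
\[
\{x_\nu \mid \nu \in I_1\} \cup \bigcup_{\mu \in I_2} \big( U_\mu \setminus \{x_\mu\} \big)
\]
is a block, hence a union of triples by {\bf A1}, and the indices in $I_1$ are not bad.

Put $\rho = \lfloor \sqrt{k \gamma/3} \rfloor < k$. There are at most $\binom{k}{\rho+1} \gamma$ pairs $(I_0, \nu)$ such that $|I_0| = \rho$, $\nu \notin I_0$, and $\nu$ is bad for $I_0 \cup \{\nu\}$. So some $I_0$ occurs in at most $k\gamma/(\rho+1) \le \sqrt{3k\gamma}$ of them. Let $Q$ consist of the corresponding elements $x_\nu$ and of all elements of the rows indexed by $I_0$. This set has the required property, and $|Q| \le 2\sqrt{3k\gamma} < 0.132 \, t$ because $\gamma < t/693$. \qed

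\smallskip
{\it Proof of} {\bf A4}. Assume that $I \subset \Omega_i$ is a set of $3u$ exceptional elements. Take $Q$ as in {\bf A3}, and put
\[
F = (\Omega_j \setminus J) \cup \bigcup_{x \in I} F_x \quad \text{and} \quad Y = \Omega_0 \setminus (I \cup F \cup Q) \,.
\]
By \eqref{u},
\[
|Y| \ge 3k - 3u - (k - |J| + 6u) - |Q| = 2t + |J| - 11u - |Q| > 2.0046 \, t > \D(G) \,.
\]
Consider the sequence with terms $-g_y$ for $y \in Y \cap V_i$ and $g_y$ for $y \in Y \setminus V_i$. It has a nonempty zero-sum subsequence, so there is a nonempty set $Z \subset Y$ with $\sigma(Z \cap V_i) = \sigma(Z \setminus V_i)$. Therefore
\[
W = (V_i \setminus Z) \cup (Z \setminus V_i)
\]
is a block which contains $I$ and misses $F$. There is some $y \in Z \cap V_i$, since otherwise $Z$ would be a block in $\Omega_0$ without colour $i$. By {\bf A3}, $y$ lies in a triple whose other two elements belong to $Q \setminus V_i$. This triple misses $W$, and hence $W \in \Cc$.

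Take a decomposition refining $\{W, W^c\}$. By {\bf A1}, the part containing some $x \in I$ is a triple. It is contained in $W$, so it misses $F$. Thus it meets $J$ and misses $F_x$, a contradiction. \qed

\smallskip
To finish the proof, divide each $\Omega_i$ into {\it classes} of elements with equal value. By {\bf A2}, there is a union of classes $K_1 \subset \Omega_1$ with $0.21 \, t \le |K_1| < 0.5 \, t$: take a single class if one is large enough, and otherwise add classes until the size first reaches $0.21 \, t$. Then $K_2 = \Omega_1 \setminus K_1$ also has at least $0.21 \, t$ elements.

If some class of $\Omega_2$ has at least $0.21 \, t$ elements, let $J_1 = J_2$ be such a class. Otherwise let $J_1, J_2 \subset \Omega_2$ be disjoint unions of classes with $0.21 \, t \le |J_1|, |J_2| < 0.42 \, t$. In both cases $J_0 = \Omega_2 \setminus (J_1 \cup J_2)$ satisfies $|J_0| > 0.15 \, t > 15u$. By five applications of {\bf A4}, there is a row $\{a,b,c\}$, with colours $1,2,3$ in this order, such that $b \in J_0$ and
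\begin{itemize}
\item $a$ is not exceptional for $J_1$,
\item $b$ is exceptional neither for $K_1$ nor for $K_2$, and
\item $c$ is exceptional neither for $J_1$ nor for $J_2$.
\end{itemize}
We list all triples in the order of the colours. Choose a triple $\{a, b_1, c_1\}$ with $b_1 \in J_1$. Using that one of $K_1, K_2$ which does not contain $a$, choose a triple $\{a_2, b, c_2\}$ with $g_{a_2} \ne g_a$ and $c_2 \ne c_1$. Put
\[
\beta = -g_{a_2} - g_{c_1} \,, \quad \text{and note that} \quad \beta \ne -g_a - g_{c_1} = g_{b_1} \,.
\]
Let $\nu \in \{1,2\}$. There is a triple $\{a_3, b_3, c\}$ with $b_3 \in J_\nu$, $a_3 \ne a_2$ and $b_3 \ne b_1$. The values of the six distinct elements $a_2, a_3, b_1, b_3, c_1, c_2$ add up to $-g_a - g_b - g_c = 0$. By {\bf A1}, these elements split into two triples. The triple containing $a_2$ does not contain $c_2$, because $g_{b_1}$ and $g_{b_3}$ differ from $g_b$. So it contains $c_1$, and its element of colour $2$ has value $\beta$. This element is not $b_1$, whence $g_{b_3} = \beta$.

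We have shown that the value $\beta$ occurs both on $J_1$ and on $J_2$. Thus $J_1 = J_2$ is a single class, and $g_{b_1} = \beta$, a contradiction.
\end{proof}

The next theorem needs no assumption on the distribution of the prime divisors.

\begin{theorem} \label{4.3}
Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$. Then
\[
\cat(H) \le \max \big\{ \daleth(H), \ \exp(G), \ 0.499 \, \D(G), \ 1000 \log |G| \big\} \,.
\]
If all classes contain prime divisors, then the term $\exp(G)$ can be omitted.
\end{theorem}

\begin{proof}
By Lemma \ref{2.1}.1 we may suppose that $\cat(H) = \cat(G_P) \ge 3$. Let $\Cc$ be the family given by Lemma \ref{3.2}.1 for $G_0 = G_P$. We bound $t(\Cc)$ by Lemma \ref{3.3}.1 if $s(\Cc) = 2$, and by Proposition \ref{4.2} otherwise. The last statement holds because $\exp(G) \le \daleth(G)$.
\end{proof}

\begin{corollary} \label{4.4}
Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and with prime divisors in all classes.
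\begin{enumerate}
\item If $3 (\D(G) - 1) < 8 (\mathsf m(G) + 1)$, in particular if $\D(G) - 1 \le \frac43 \mathsf d^*(G)$, then
\[
\daleth(H) = 2 + \max \Delta(H) \ge \cat(H) - 1 \,.
\]

\item If $0.499 \, \D(G) \le \mathsf m(G)$ and $1000 \log |G| \le \mathsf m(G)$, then
\[
\daleth(H) = 2 + \max \Delta(H) = \cat(H) \,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $\mathsf m(G) \le \daleth(H)$. If $2 + \max \Delta(H) \ge \daleth(H) + 1$ or $\cat(H) \ge \daleth(H) + 2$, then Theorem \ref{4.1} gives $4(\mathsf m(G) + 1) \le \frac32 (\D(G) - 1)$. This proves part 1. Part 2 follows from Theorem \ref{4.3} and Lemma \ref{2.1}.
\end{proof}

\begin{remark} \label{4.5}
Let $n \ge 3$ and $r \ge 2$, let $(e_1, \ldots, e_r)$ be a basis of $G = C_n^r$, and put $e_0 = -(e_1 + \ldots + e_r)$. Suppose that $G_P = \{e_0, \ldots, e_r\}$ (compare \cite[Examples 3.3.3]{GGS}). The atoms of $\mathcal B(G_P)$ are $e_0^n, \ldots, e_r^n$ and $e_0 \cdot \ldots \cdot e_r$, so that $\daleth(G_P) = 0$ and $\cat(G_P) = \max\{n, r+1\}$.

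\smallskip
1. For $r = 2$, and also for $n = 3$, we have $\cat(G_P) = \frac12 (\D(G) + 1)$. Thus neither $\exp(G)$ nor a term of order $\log |G|$ can be dispensed with in the first statement of Theorem \ref{4.3}.

\smallskip
2. The maximal length $\D(G_P)$ of an atom equals $\cat(G_P)$ here, so it cannot replace $\D(G)$ in Theorem \ref{4.3}. For the same reason, \cite[Theorem 4.2]{GGS} should be read with $\D(G)$ in place of $\D(G_P)$ when $G_P \ne G$. This does not affect \eqref{old}.
\end{remark}

\section{Arbitrary and homocyclic class groups} \label{5}

To apply the results of Section \ref{4}, we need two auxiliary estimates for the Davenport constant. The first rests on the following known facts.
\begin{itemize}
\item[(P)] If $B, B_1, \ldots, B_h \subset G$ are nonempty and $|B + B_i| \le \alpha_i |B|$ for all $i$, then there is a nonempty $X \subset B$ with $|X + B_1 + \ldots + B_h| \le \alpha_1 \cdots \alpha_h |X|$. This is Ruzsa's form of Pl\"unnecke's inequality \cite{Ru}.

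\item[(S)] If $L$ is a subgroup of a finite abelian group $K$, then $\mathsf d^*(L) + \mathsf d^*(K/L) \le \mathsf d^*(K)$ (see \cite{GMO}).
\end{itemize}
The idea of growing sets of subsums by Pl\"unnecke's inequality goes back to Alon, Linial and Meshulam \cite{ALM}.

\begin{lemma} \label{5.1}
If $|G| \ge 2$, then $\D(G) - 1 \le 2 \, \mathsf d^*(G) \log (2 \log_2 |G|)$.
\end{lemma}

\begin{proof}
Let $\lambda > 2 \log (2 \log_2 |G|)$, and let $S$ be a sequence over $G$ with $|S| > \lambda \mathsf d^*(G)$. It suffices to find a nonempty zero-sum subsequence. For a subgroup $K$, let $S_K$ consist of the terms of $S$ in $K$. Choose $K$ such that $|S_K| - \lambda \mathsf d^*(K)$ is maximal, and write $S_K = g_1 \cdot \ldots \cdot g_m$. Then $m \ge 1$, so we may suppose that $|K| \ge 2$. For every subgroup $L \subset K$, we have
\begin{equation} \label{spread}
m - |S_L| \ge \lambda \big( \mathsf d^*(K) - \mathsf d^*(L) \big) \,.
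\end{equation}
In particular, $g_1, \ldots, g_m$ generate $K$. For nonempty $B \subset K$, put $w_i(B) = \log \big( |B + \{0, g_i\}| / |B| \big)$. We claim that
\begin{equation} \label{growth}
\sum_{i=1}^m w_i(B) \ge \lambda \log \big( |K|/|B| \big) \,.
\end{equation}
Number the terms so that $w_1(B) \le \ldots \le w_m(B)$, and put $K_j = \langle g_1, \ldots, g_j \rangle$ and $u_j = |K_j / K_{j-1}| - 1$. By (S) and \eqref{spread},
\[
\sum_{i > j} u_i \le \mathsf d^*(K) - \mathsf d^*(K_j) \le \frac{m-j}{\lambda} \quad \text{for all } j \in [0, m-1] \,.
\]
Partial summation gives $\lambda \sum_i u_i w_i(B) \le \sum_i w_i(B)$. The sum of the sets $\{0, g_i\}$, each taken $u_i$ times, equals $K$. Hence (P) gives $\log (|K|/|B|) \le \sum_i u_i w_i(B)$, and \eqref{growth} follows.

For $I \subset [1,m]$, put $B_I = \sum_{i \in I} \{0, g_i\}$, with $B_\emptyset = \{0\}$. Let $I$ contain each index independently with probability $p$, and put $f(p) = \mathbb E \log (|K|/|B_I|)$. Differentiating with respect to each coordinate (the Margulis--Russo formula), we get
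\[
-f'(p) = \sum_{i=1}^m \mathbb E \, w_i (B_{I \setminus \{i\}}) \,.
\]
Since $(B + 2g) \setminus (B + \{0,g\})$ is contained in a translate of $(B+g) \setminus B$, we have $w_i(B_I) \le w_i(B_{I \setminus \{i\}})$. Thus $-f' \ge \lambda f$ by \eqref{growth}, and
\[
f(\tfrac12) \le e^{-\lambda/2} \log |K| < \tfrac12 \log 2 \,.
\]
For $p = \frac12$, the complement $I'$ of $I$ has the same distribution as $I$. So $|B_I| \, |B_{I'}| > \frac12 |K|^2$ for some $I$. This forces $|B_I| + |B_{I'}| \ge |K| + 2$: for $|K| = 2$ both sets equal $K$, and otherwise the sum exceeds $\sqrt2 \, |K| > |K| + 1$. Therefore $B_I$ and $-B_{I'}$ share a nonzero element, which gives the required subsequence.
\end{proof}

\begin{theorem} \label{5.2}
Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and with prime divisors in all classes. Then
\[
0 \le \cat(H) - \daleth(H) < 3 \, \frac{\D(G) - 1}{\mathsf d^*(G)} - 2 < 6 \log \log |G| + 5 \,.
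\]
Moreover, $\cat(H) < \daleth(H) + 6 \log \daleth(H) + 5$.
\end{theorem}

\begin{proof}
The second inequality is clear if $\cat(H) = \daleth(H)$. Otherwise $\cat(H) - 1 \ge \mathsf m(G) > \frac12 \mathsf d^*(G)$, and it follows from Theorem \ref{4.1}.1. By Lemma \ref{5.1},
\[
3 \, \frac{\D(G) - 1}{\mathsf d^*(G)} - 2 \le 6 \log (2 \log_2 |G|) - 2 < 6 \log \log |G| + 4.4 \,.
\]
Finally, $n \le 3^{\lfloor n/2 \rfloor}$ for all $n \in \N$. Hence $\log |G| \le \daleth(H) \log 3$, and it remains to note that $6 \log \log 3 < 0.6$.
\end{proof}

The second estimate combines the character argument of van Emde Boas and Kruyswijk \cite{EK} with Olson's argument for $p$-groups \cite{Ol} and a random choice. A probabilistic version of this approach is due to Wang, who used it to prove that
\begin{equation} \label{wang}
\D(C_n^r) \le \tfrac{16}{5} \, rn \quad \text{for all } n \ge 2 \text{ and } r \ge 1
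\end{equation}
(\cite[Theorem 6.6]{Wa}). We claim no originality for the lemma and give a proof of the form that we need.

\begin{lemma} \label{5.3}
Let $r \ge 1$ and $n = qh$, where $q > 1$ is a power of a prime $p \nmid h$. Then
\[
\D(C_n^r) - 1 \le rn \Big( 1 + \sqrt{2 (\log n)/q} \Big)^2 \,.
\]
If $h = 2$, then also $\D(C_n^r) - 1 \le \frac43 rn$.
\end{lemma}

\begin{proof}
Write $G = C_n^r = P \oplus K$ with $P \cong C_q^r$ and $K \cong C_h^r$, and put $d = r(q-1)$. Let $m \in \N$, and let $N$ be a binomial random variable with parameters $m$ and $1/h$. We first show that
\begin{equation} \label{binom}
h^r \Pr (N \le d) < 1 \quad \text{implies} \quad \D(G) \le m \,.
\end{equation}
Let $\mathbb F$ be an algebraically closed field of characteristic $p$. Each character $\chi \colon K \to \mathbb F^\times$ induces a homomorphism of group algebras $\pi_\chi \colon \mathbb F[G] \to \mathbb F[P]$, and the kernels have trivial intersection because $p \nmid |K|$. Let $g_1, \ldots, g_m \in G$ have components $k_1, \ldots, k_m$ in $K$. Choose $h$th roots of unity $\zeta_1, \ldots, \zeta_m \in \mathbb F$ independently and uniformly. By the hypothesis in \eqref{binom}, there is a choice such that each $\chi$ satisfies $\chi(k_i) = \zeta_i$ for more than $d$ indices $i$. For these indices, $\pi_\chi (X^{g_i} - \zeta_i)$ lies in the augmentation ideal of $\mathbb F[P] \cong \mathbb F[Y_1, \ldots, Y_r]/(Y_1^q, \ldots, Y_r^q)$, whose $(d+1)$st power vanishes. Hence $\prod_i (X^{g_i} - \zeta_i) = 0$. If $g_1 \cdot \ldots \cdot g_m$ had no nonempty zero-sum subsequence, then the coefficient of $X^0$ in this product would be nonzero. This proves \eqref{binom}.

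If $m$ exceeds the first bound, then $\mu = m/h$ satisfies $\sqrt\mu > \sqrt d + \sqrt{2r \log n}$. Chernoff's inequality gives
\[
-\log \Pr(N \le d) \ge \frac{(\mu - d)^2}{2\mu} \ge \frac{(\sqrt\mu - \sqrt d)^2}{2} > r \log n \,.
\]
If $h = 2$ and $m > \frac83 rq$, then Hoeffding's inequality gives
\[
-\log \Pr(N \le d) \ge \frac{(m - 2d)^2}{2m} \ge r \, \frac{(q+3)^2}{12 q} \ge r > r \log 2 \,.
\]
In both cases \eqref{binom} applies.
\end{proof}

\begin{corollary} \label{5.4}
Let $H$ be a Krull monoid with class group $C_n^r$, where $n \ge 3$ and $r \ge 1$, and with prime divisors in all classes. Let $q$ be the largest prime power dividing $n$.
\begin{enumerate}
\item $\cat(H) \le \daleth(H) + 8$.

\item If $n = 2q$ or $q \ge 100 \log n$, then \ $\daleth(H) = 2 + \max \Delta(H) \ge \cat(H) - 1$.

\item If $q \ge 10^7 \log n$, then \ $\daleth(H) = 2 + \max \Delta(H) = \cat(H)$.
\end{enumerate}
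\end{corollary}

\begin{proof}
Put $G = C_n^r$, and note that $\mathsf m(G) > r \lfloor n/2 \rfloor$.

\smallskip
1. If $n$ is a prime power, then $\cat(H) = \daleth(H)$ by Theorem \ref{5.2}. Otherwise $n$ is even or $n \ge 15$, so $\lfloor n/2 \rfloor \ge \frac{7}{15} n$. If $\cat(H) > \daleth(H)$, then Theorem \ref{4.1}.1 and \eqref{wang} give $\cat(H) - \daleth(H) + 2 \le \frac32 \cdot \frac{16}{5} \cdot \frac{15}{7} < 11$.

\smallskip
2. If $n = 2q$, then $q$ is odd and Lemma \ref{5.3} gives $3(\D(G) - 1) \le 4rn < 8 \mathsf m(G)$. If $q \ge 100 \log n$, then $n > 100$ and the lemma gives $3(\D(G) - 1) \le 3.91 \, rn < 4r(n-1) < 8 \mathsf m(G)$. Now apply Corollary \ref{4.4}.1.

\smallskip
3. Here $n > 10^7$, and Lemma \ref{5.3} gives $\D(G) \le 1.001 \, rn$. Thus $0.499 \, \D(G) < 0.4995 \, rn < \mathsf m(G)$. Also $1000 \log |G| \le 10^{-4} rn < \mathsf m(G)$, and Corollary \ref{4.4}.2 applies.
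\end{proof}

\begin{remark} \label{5.5}
1. An integer $n \le x$ which violates the hypothesis of Corollary \ref{5.4}.3 is a product of distinct prime powers below $y = 10^7 \log x$. There are $O(y/\log y)$ such prime powers. So the number of these $n$ is at most $x^{O(1/\log\log x)}$, and for all other $n$ the equalities hold in every rank.

\smallskip
2. If $n$ is not a prime power and $r \ge 18n$, then $\D(C_n^r) \ge r(n-1) + 2$ by \cite[Theorem 1.1]{GGWZ}. If $n$ is also odd, this contradicts \eqref{cond}. For instance, \eqref{cond} fails for $C_{3p}^r$ whenever $p > 10^9$ is prime and $r \ge 54p$, whereas Corollary \ref{5.4}.3 applies to all these groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALM}
N.~Alon, N.~Linial, and R.~Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A \textbf{57} (1991), 203--210.

\bibitem{CGLPR}
S.T.~Chapman, P.A.~Garc\'ia-S\'anchez, D.~Llena, V.~Ponomarenko, and J.C.~Rosales, \emph{The catenary and tame degree in finitely generated commutative cancellative monoids}, Manuscripta Math. \textbf{120} (2006), 253--264.

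\bibitem{EK}
P.~van Emde Boas and D.~Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW 1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GGWZ}
W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GGS}
A.~Geroldinger, D.J.~Grynkiewicz, and W.A.~Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169. Statements are quoted from arXiv:0911.4882.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GLY}
A.~Geroldinger, C.~Lin, and W.~Yang, \emph{On the arithmetic of Krull monoids with small class groups}, arXiv:2612.09651.

\bibitem{GY}
A.~Geroldinger and P.~Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

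\bibitem{GZ15}
A.~Geroldinger and Q.~Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354.

\bibitem{GZ19}
A.~Geroldinger and Q.~Zhong, \emph{Sets of arithmetical invariants in transfer Krull monoids}, J. Pure Appl. Algebra \textbf{223} (2019), 3889--3918.

\bibitem{GMO}
D.J.~Grynkiewicz, L.E.~Marchan, and O.~Ordaz, \emph{Representation of finite abelian group elements by subsequence sums}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 559--587.

\bibitem{Ol}
J.E.~Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Ru}
I.Z.~Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser. A \textbf{3} (1989), 97--109.

\bibitem{Wa}
G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\end{thebibliography}

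\end{document}
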